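\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{0.5em}{}[.]

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\HM}{\check{\mathrm{HM}}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Dir}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}

\title{Exotic contact Dehn twists by surgery on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

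\begin{document}
\maketitle

\begin{abstract}
Fern\'andez and Mu\~noz-Ech\'aniz proved that, under a Floer-theoretic hypothesis, the contact Dehn twist on the neck of a sum of two irreducible contact $3$-manifolds has infinite order, although its square is formally trivial when the Euler classes vanish. We give a simpler proof. Their $h$-principle for families of convex spheres, and the computation of the space of smooth spheres that accompanies it, are replaced by an innermost disk argument on a finite list of spheres. This turns a contact isotopy of the sum into a loop of contactomorphisms of each summand, and a comparison of rotation numbers finishes the proof.
\end{abstract}

\tableofcontents

\section{Introduction}

Our $3$-manifolds are connected and oriented, and closed unless we say otherwise. Contact structures are positive and co-oriented, and contact maps preserve co-orientations.

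\subsection{Main result}

Let $(Y,\xi)=(Y_-,\xi_-)\#(Y_+,\xi_+)$ be a contact connected sum with separating sphere $S$. Turning one of the summands once around before gluing produces a contactomorphism $\tau$ supported near $S$, the \emph{contact Dehn twist} (see \S\ref{twist}). We write $\cc(\xi_\pm)\in\HM(-Y_\pm)$ for the contact invariant in monopole Floer homology \cite{KMOS}, always with coefficients in $\mathbb{Q}$. The purpose of this article is to give a short proof of the following result.

\begin{Theorem}[{\cite[Theorem 1.1]{FM}}]\label{main}
Assume that $Y_-$ and $Y_+$ are irreducible, and that neither $\cc(\xi_-)$ nor $\cc(\xi_+)$ is in the image of the map $U:\HM(-Y_\pm)\to\HM(-Y_\pm)$.
\begin{enumerate}[label=(\Alph*)]
\item For every $k\geq1$, there is no contact isotopy from the identity to $\tau^k$.
\item If $\xi_-$ and $\xi_+$ have zero Euler class, then $\tau^2$ is formally contact isotopic to the identity.
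\end{enumerate}
\end{Theorem}

A \emph{formal contactomorphism} is a diffeomorphism $f$ together with a path of bundle isomorphisms $F_s:TY\to f^*TY$, where $F_0=df$ and $F_1$ preserves $\xi$. A contactomorphism gives one by taking the constant path, and (B) says that $\tau^2$ and the identity are joined by a path of such pairs.

\subsection{Context}

\subsubsection{The earlier proofs}
There are two arguments for (A) in \cite{FM}. The one given in full goes through a parametric version of Colin's decomposition theorem. The shorter one, outlined in \cite[\S1.5]{FM}, goes through the homotopy type of the space of standard convex spheres isotopic to $S$. Both depend on three results about families:
\begin{itemize}
\item Hatcher's theorem on the space of essential spheres in $Y$ \cite{Ha81};
\item the $h$-principle for convex disks and spheres of Fern\'andez, Mart\'inez-Aguinaga and Presas \cite{FMP}, proved with microfibrations;
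\item the multi-parameter theorem of Eliashberg and Mishachev on the tight ball \cite{EM}.
\end{itemize}
We use none of these. Spheres are made convex one at a time, and all we need about tight balls and shells is a pair of statements on path components that go back to Eliashberg \cite{El}.

We do keep the two earlier theorems that \cite{FM} quote about a single closed summand, and we do not reprove them. These are Mu\~noz-Ech\'aniz's restriction on $2$-spheres of contact structures (Theorem \ref{floer}) and the description of loops of diffeomorphisms of an aspherical $3$-manifold (Theorem \ref{smale}). Neither says anything about connected sums. No result of \cite{FM} is assumed.

\subsubsection{Sources of the method}
The plan of reducing to the summands and combining Theorems \ref{floer} and \ref{smale} there is that of \cite{FM}; Proposition \ref{rigid} is a variant of their Corollaries 3.1 and 4.1. Our proof of (B) is an explicit form of their argument in \cite[\S3.3]{FM}. Replacing an isotopy by a sequence of disjoint spheres is Colin's discretisation \cite{Co}. Surgery along innermost disks is the usual way to contract a complex of spheres \cite{Ha95}, and has been applied to diffeomorphism groups of reducible $3$-manifolds in \cite{Na,BBS}. Keeping track of a twist by rotation numbers is in the spirit of Seidel's gradings \cite{Se}. Our contribution is \S\ref{embeddings}, where a contact flow makes the surgery argument act on paths of contact embeddings.

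\begin{Remark}
We treat Theorem \ref{main} only. The further results of \cite{FM}, on the abelianisation, on sums with more summands and on overtwisted manifolds, are not addressed here.
\end{Remark}

\subsection{Sketch of the proof of Theorem \ref{main}(A)}

Suppose that $f_t$ is a contact isotopy from the identity to $\tau^k$. Its restriction to either summand, with the neck removed, is a loop of contact embeddings into $Y$. We cover this loop by finitely many regions bounded by essential spheres, and surger the spheres off $S$. The loop follows each surgery, so it ends up on its own side of $S$. There it extends to a loop of contactomorphisms of $Y_\pm$. The two loops so obtained have contractible orbits, and the numbers of times they rotate the contact planes differ by $k$. Floer homology forces both numbers to be zero.

\subsection{Outline}

Notation and classical facts are collected in \S\ref{background}. In \S\ref{dehn} we define the twist and prove (B). The Floer-theoretic input is put in the form we need in \S\ref{monopole}. The surgery argument occupies \S\ref{embeddings}, and (A) is deduced in \S\ref{sums}.

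\section{Background}\label{background}

\subsection{Notation}

We give $\mathbb{R}^3$ the contact form $dz+\frac12(x\,dy-y\,dx)$. The rotations $R_\theta$ about the $z$-axis are contactomorphisms, and so are the dilations generated by
\[X_0=x\partial_x+y\partial_y+2z\partial_z .\]
The balls $\BB(r)=\{(x^2+y^2)^2+16z^2\leq r^4\}$ are invariant under rotation, and the time $s$ flow of $X_0$ takes $\BB(r)$ to $\BB(e^sr)$. A co-oriented sphere in a contact manifold is \emph{standard} if an orientation-preserving diffeomorphism identifies its characteristic foliation with that of $\partial\BB(1)$, co-oriented outwards.

Fix Darboux charts $\BB(3)\hookrightarrow Y_\pm$ and let $B_\pm(r)$ be the image of $\BB(r)$. The sum $Y$ is formed by deleting the interiors of $B_\pm(1)$ and gluing the two boundary spheres, which become $S$. We set
\[W_\pm=Y_\pm\setminus B_\pm(1),\qquad M_\pm=Y_\pm\setminus\Int B_\pm(2).\]
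Thus $W_\pm$ are the components of $Y\setminus S$, and $M_\pm\subset W_\pm$ is compact. We regard these as subsets of both $Y$ and $Y_\pm$.

For a contact manifold $(P,\zeta)$, let $\Dir(P)\to P$ be the circle bundle of oriented directions in $\zeta$. Contact embeddings act on directions by their differentials. Given a loop of contact embeddings $g_t$ and a direction $v$ at a point $p$, we call the loop $g_t(p)$ the \emph{orbit} and the loop $g_t(v)$ the \emph{trace}.

\subsection{Tight spheres, shells and balls}

We use the following classical facts.

\begin{Theorem}\label{classical}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \emph{(Giroux \cite{Gi91,Gi01}.)} A co-oriented sphere in a tight contact $3$-manifold can be made standard by a smooth isotopy supported in any given neighbourhood of it.
\item \emph{(Eliashberg \cite{El}; see \cite[\S4.9]{Ge}.)} Let $S^2\times[0,1]$ carry a tight contact structure for which both boundary spheres, co-oriented by the interval, are standard. Then it is contactomorphic to $\BB(2)\setminus\Int\BB(1)$, with $S^2\times\{0\}$ going to $\partial\BB(1)$.
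\item \emph{(Eliashberg \cite[\S2.4]{El}; see also \cite{EM}.)} The group of contactomorphisms of $\BB(3)$ that are the identity near the boundary is path-connected.
\item \emph{(Colin \cite{Co}.)} A connected sum of tight contact $3$-manifolds is tight.
\end{enumerate}
\end{Theorem}

Part (a) combines Giroux's genericity theorem, tightness criterion and realisation theorem. Part (b) is the uniqueness of a tight structure on $S^2\times[0,1]$ with given boundary foliations, together with the connectedness of $\mathrm{Diff}^+(S^2)$.

\subsection{Loops of diffeomorphisms}

\begin{Theorem}\label{smale}
Let $P$ be a closed oriented aspherical $3$-manifold and $p\in P$. Evaluation at $p$ induces an injection $\pi_1(\mathrm{Diff}(P),\id)\to\pi_1(P,p)$.
\end{Theorem}

By geometrisation, this follows from work of Hatcher and Ivanov for Haken manifolds \cite{Ha76,Ha83,Iv}, of Gabai for hyperbolic ones \cite{Ga}, and of McCullough--Soma and Bamler--Kleiner for the remaining Seifert manifolds \cite{MS,BK}.

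\section{Contact Dehn twists on spheres}\label{dehn}

\subsection{The contact Dehn twist}\label{twist}

Multiply the contact Hamiltonian of the flow $R_{2\pi t}$ by a cutoff function which is $1$ near $B_+(1)$ and is supported in $\Int B_+(2)$. We obtain a contact flow $\rho_t$ on $Y_+$ with
\[\rho_t=R_{2\pi t}\ \text{ near }B_+(1),\qquad \rho_t=\id\ \text{ on }M_+ .\]
The map $\rho_1$ is the identity near $B_+(1)$. Extending it from $W_+$ to $Y$ by the identity gives the \emph{contact Dehn twist} $\tau$. Note that $\tau$ preserves $W_\pm$ and fixes $M_\pm$ pointwise, and that $\tau^k=\rho_k$ on $W_+$.

The cutoff functions form a convex set, so $\tau$ is well defined up to contact isotopy. Since $\rho_t$ identifies $Y$ with the sum whose gluing map has been rotated through $2\pi t$, the map $\tau$ is the monodromy of the circle of gluings, which is the definition in \cite[\S1.1]{FM}. Running around the circle the other way inverts $\tau$ and does not affect Theorem \ref{main}.

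\subsection{Formal triviality of $\tau^2$}

\begin{proof}[Proof of Theorem \ref{main}(B)]
We work in $Y_+$, and only use that $\xi_+$ has zero Euler class. As $\pi_1\mathrm{SO}(3)=\mathbb{Z}/2$, there is a smooth family $A_{t,r}\in\mathrm{SO}(3)$, $(t,r)\in[0,1]^2$, with
\[A_{t,1}=R_{4\pi t},\qquad A_{t,0}=A_{0,r}=A_{1,r}=I .\]
Let $\chi:\mathbb{R}^3\to[0,1]$ be a smooth function of the Euclidean norm which is $1$ near $\BB(1)$ and is supported in $\Int\BB(3)$. The map $\psi_{t,r}(q)=A_{t,r\chi(q)}\,q$ rotates each round sphere, and so defines a diffeomorphism of $Y_+$ supported in the chart. Put
\[\phi_{t,r}=\rho_{2t}\circ\psi_{t,r}^{-1},\qquad \phi_t=\phi_{t,1}.\]
Then $\phi_t$ is a smooth isotopy from $\id$ to $\rho_2$ which fixes pointwise a ball $B=B_+(1+\epsilon)$. The maps $\phi_{0,r}$, $\phi_{1,r}$ and $\phi_{t,0}$ are contactomorphisms. Hence $\phi_{t,r}^*\xi_+$ is a based null-homotopy of the loop of plane fields $\phi_t^*\xi_+$.

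This loop also contracts relative to $B$. Indeed, trivialise $TY_+$ so that $\xi_+$ is constant, and view co-oriented plane fields as maps to $S^2$. The restriction fibration $\mathrm{Map}(Y_+,S^2)\to\mathrm{Map}(B,S^2)\simeq S^2$ is onto on $\pi_2$, thanks to the constant maps. So the inclusion of its fibre is injective on $\pi_1$. We thus have plane fields $\eta_{t,s}$ with $\eta_{t,0}=\phi_t^*\xi_+$, and with $\eta_{t,s}=\xi_+$ over $B$, for $s=1$, and for $t=0,1$.

Homotopy lifting for $\mathrm{SO}(3)\to S^2$ provides automorphisms $J_{t,s}$ of $TY_+$ with $J_{t,s}(\eta_{t,s})=\eta_{t,0}$, equal to the identity over $B$, for $s=0$, and for $t=0,1$. Then $(\phi_t,\,d\phi_t\circ J_{t,s})$ is a path of formal contactomorphisms from $\id$ to $\rho_2$. It is the identity over $B$, so it extends by the identity over $W_-$ to a path from $\id$ to $\tau^2$ on $Y$.
\end{proof}

\section{Monopole Floer homology and loops of contactomorphisms}\label{monopole}

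Throughout this section $(P,\zeta)$ is an irreducible contact $3$-manifold with $\cc(\zeta)\notin\mathrm{Im}\,U$. Then $\cc(\zeta)\neq0$, so $\zeta$ is tight \cite{MR}. Also $P$ is not a spherical space form, since for those $U$ is onto \cite[Proposition 36.1.3]{KM}. By geometrisation $\pi_1P$ is infinite, and so $P$ is aspherical.

\begin{Theorem}[{Mu\~noz-Ech\'aniz \cite[Theorem 1.2]{ME}}]\label{floer}
Let $\zeta_u$, $u\in S^2$, be a continuous family of contact structures on $P$ containing $\zeta$, and let $p\in P$. Then the map $u\mapsto\zeta_u(p)$, from $S^2$ to the sphere of co-oriented planes in $T_pP$, has degree zero.
\end{Theorem}

\begin{Proposition}\label{rigid}
Let $g_t$ be a loop of contactomorphisms of $(P,\zeta)$ based at the identity, and $v$ a direction at $p$. If the orbit $g_t(p)$ is null-homotopic in $P$, then the trace $g_t(v)$ is null-homotopic in $\Dir(P)$.
\end{Proposition}

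\begin{proof}
By Theorem \ref{smale}, the loop bounds a disk of diffeomorphisms $g_u$, $u\in D^2$. The contact structures $\zeta_u=g_u^*\zeta$ equal $\zeta$ for $u\in\partial D^2$, so they form a family over $D^2/\partial D^2=S^2$. By Theorem \ref{floer}, the planes $\zeta_u(p)$ form a trivial bundle over this sphere. We may therefore choose directions $v_u$ in $\zeta_u(p)$, continuously in $u$, with $v_u=v$ on $\partial D^2$. Then $u\mapsto g_u(v_u)$ is a disk in $\Dir(P)$ bounded by the trace.
\end{proof}

\section{Contact embeddings of a summand}\label{embeddings}

In this section we assume only that $Y_\pm$ are irreducible and not simply connected, and that $(Y,\xi)$ is tight. Fix a sign and write $W=W_\pm$, $M=M_\pm$. For an open set $V\subset Y$, let $\E(V)$ be the space of contact embeddings $M\hookrightarrow V$. Paths are piecewise smooth, and homotopies of paths fix the endpoints. Our goal is the following.

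\begin{Proposition}\label{compress}
Let $f_t$ be a contact isotopy of $Y$ with $f_0=\id$ and $f_1(W)=W$. Then the path $f_t|_M$ is homotopic in $\E(Y)$ to a path in $\E(W)$.
\end{Proposition}

\subsection{Halves}

A \emph{half} is the image of $W$ under a diffeomorphism of $Y$ smoothly isotopic to the identity. No contact condition is imposed on it. Two halves are \emph{nested} if one contains the other. A sphere in $Y$ is \emph{essential} if it bounds no ball; the boundary of a half is essential.

\begin{Lemma}\label{halves}
Let $V$ be a half.
\begin{enumerate}[label=(\alph*)]
\item An essential sphere disjoint from $\partial V$ cobounds a copy of $S^2\times[0,1]$ with $\partial V$. It bounds exactly one half, and this half is nested with $V$. In particular, halves with disjoint boundaries are nested.
\item Let $D$ be an embedded disk meeting $\partial V$ transversely and exactly in $\partial D$. Then one of the two spheres obtained by compressing $\partial V$ along $D$ is essential.
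\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $V=W$, so that $\partial V=S$.

(a) The sphere lies in $W_\epsilon$ for some sign $\epsilon$, and bounds a ball in $Y_\epsilon$. As the sphere is essential, this ball contains $B_\epsilon(1)$. The sphere is thus parallel to $S$, and one of its sides is a half nested with $W$. The other side is not a half, because the two factors of $\pi_1Y=\pi_1Y_-*\pi_1Y_+$ are not conjugate.

(b) Say $D\subset\overline{W}_\epsilon$. The two spheres, pushed off $S$, cobound with $S$ a three-holed $3$-sphere $Q\subset\overline{W}_\epsilon$. No ball in $Y$ contains $S$. So if both spheres bounded balls, $\overline{W}_\epsilon$ would be $Q$ with two holes filled in. This contradicts $\pi_1Y_\epsilon\neq1$.
\end{proof}

\begin{Lemma}\label{shrink}
Let $V'\subset V$ be halves.
\begin{enumerate}[label=(\alph*)]
\item Every point of $\E(V)$ can be joined within $\E(V)$ to a point of $\E(V')$.
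\item Every path in $\E(V)$ with endpoints in $\E(V')$ is homotopic to a path in $\E(V')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K\subset V$ and $K'\subset V'$ be compact. Apply Theorem \ref{classical}(a) in a thin inner collar of $\partial V'$, and then in a thin inner collar of $\partial V$. This gives halves $Z'$ and $Z$ whose boundaries, co-oriented outwards, are standard, and such that
\[K'\subset Z',\qquad \overline{Z'}\subset V',\qquad K\cup\overline{Z'}\subset Z,\qquad \overline{Z}\subset V.\]
By Lemma \ref{halves}(a) and Theorem \ref{classical}(b), the shell $\overline Z\setminus Z'$ is contactomorphic to $\BB(2)\setminus\Int\BB(1)$, with $\partial Z'$ as its inner boundary. Transport $-X_0$ to this shell, and extend it to a contact vector field on $Y$ by extending its Hamiltonian. The field points into $Z$ along $\partial Z$ and into $Z'$ along $\partial Z'$, and it crosses the shell in time $\log2<1$. Its flow therefore satisfies
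\[\varphi_s(Z)\subset Z\ \text{ and }\ \varphi_s(Z')\subset Z'\ \text{ for }s\geq0,\qquad \varphi_1(Z)\subset Z'.\]

For (a), let $K$ be the image of the given embedding $e$, and use the path $\varphi_s\circ e$. For (b), let $K$ be the union of the images along the given path $e_t$, and let $K'=e_0(M)\cup e_1(M)$. The square $\varphi_s\circ e_t$ deforms $e_t$ to the concatenation of $\varphi_s\circ e_0$, $\varphi_1\circ e_t$ and $\varphi_{1-s}\circ e_1$. All three lie in $\E(V')$.
\end{proof}

\subsection{Chains of halves}

A \emph{chain} is a sequence of halves $V_0,\dots,V_n$ in which consecutive terms are nested. It \emph{carries} a path $\gamma$ in $\E(Y)$ if $\gamma$ is homotopic to a concatenation $\gamma_0\gamma_1\cdots\gamma_n$ with $\gamma_i$ a path in $\E(V_i)$.

\begin{Lemma}\label{exchange}
Let $V_0,\dots,V_n$ carry $\gamma$, let $0<i<n$, and let $V'$ be a half nested with each of $V_{i-1},V_i,V_{i+1}$. Then the chain with $V'$ in place of $V_i$ also carries $\gamma$.
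\end{Lemma}

\begin{proof}
An intersection of finitely many pairwise nested halves is a half, namely the smallest of them. The initial point of $\gamma_i$ lies in $\E(V_{i-1}\cap V_i)$. By Lemma \ref{shrink}(a), a path $a$ in that space joins it to $\E(V_{i-1}\cap V_i\cap V')$. Replace $\gamma_{i-1}$ and $\gamma_i$ by $\gamma_{i-1}a$ and $a^{-1}\gamma_i$, and do the same at the other end of $\gamma_i$. Now both endpoints of $\gamma_i$ lie in $\E(V_i\cap V')$, and Lemma \ref{shrink}(b) deforms $\gamma_i$ into that space.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compress}]
Choose a half $W'$ with $M\subset W'$ and $\overline{W'}\subset W$. Take an even integer $n$ so large that
\[f_t(M)\subset f_{t'}(W')\quad\text{and}\quad f_t(\overline{W'})\subset f_{t'}(W)\qquad\text{whenever }|t-t'|\leq1/n .\]
Let $V_i=f_{i/n}(W')$ for $i$ even and $V_i=f_{i/n}(W)$ for $i$ odd. This chain carries $\gamma=f_t|_M$, consecutive terms have disjoint boundaries, and $\overline{V_0},\overline{V_n}\subset W$. A small perturbation of $V_1,\dots,V_{n-1}$ keeps these properties and makes every $\partial V_i$ transverse to $S$. Among all chains $V_0,\dots,V_n$ with these four properties, choose one that minimises the total number of circles in the sets $S\cap\partial V_i$.

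We claim that this number is zero. If not, pick a point $q\in S$ on none of the circles. Each circle bounds a unique disk in $S\setminus\{q\}$. Let $D$ be one of these disks which is minimal under inclusion, with $\partial D\subset\partial V_i$ say; note that $0<i<n$. The other circles coming from $\partial V_{i-1}$, $\partial V_i$ and $\partial V_{i+1}$ are disjoint from $\partial D$, so by minimality they miss $D$.

Compress $\partial V_i$ along $D$ and push the result slightly off $\partial V_i$. We get two spheres which are transverse to $S$ and disjoint from $\partial V_{i-1}$, $\partial V_i$ and $\partial V_{i+1}$. Together they meet $S$ in one circle fewer than $\partial V_i$ does. By Lemma \ref{halves}, one of them bounds a half $V'$, which is nested with $V_{i-1}$, $V_i$ and $V_{i+1}$. By Lemma \ref{exchange} we may replace $V_i$ with $V'$. This contradicts the choice of the chain and proves the claim.

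Hence every $V_i$ is nested with $W$, by Lemma \ref{halves}(a). Use Lemma \ref{exchange} to replace $V_1,\dots,V_{n-1}$ with $W$, one after another. All terms of the resulting chain lie in $W$, and it carries $\gamma$.
\end{proof}

\subsection{Closing up the summand}

\begin{Corollary}\label{close}
Let $f_t$ be a contact isotopy from $\id$ to $\tau^k$, and let $v_\pm$ be a direction at a point of $Y_\pm\setminus B_\pm(3)$. There is a loop $g^\pm_t$ of contactomorphisms of $Y_\pm$, based at the identity, whose trace $g_t^\pm(v_\pm)$ lies in $\Dir(W_\pm)$ and is homotopic in $\Dir(Y)$ to the loop $f_t(v_\pm)$.
\end{Corollary}

\begin{proof}
By Proposition \ref{compress}, the loop $f_t|_M$ is homotopic to a loop $e_t$ in $\E(W)$ based at the inclusion, which we reparametrise to be smooth. View $e_t$ as a loop of embeddings into $Y_\pm$. By the contact isotopy extension theorem, it is the restriction of a contact isotopy of $Y_\pm$ starting at the identity. This isotopy ends at a contactomorphism supported in $B_\pm(2)$. By Theorem \ref{classical}(c), we can close it up to a loop with a contact isotopy supported in $B_\pm(3)$, which does not move $v_\pm$.
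\end{proof}

\section{The twist on a sum of two contact $3$-manifolds}\label{sums}

We now assume the hypotheses of Theorem \ref{main}. As noted in \S\ref{monopole}, the summands are tight and aspherical. By Theorem \ref{classical}(d), the results of \S\ref{embeddings} apply to both sides of $S$.

\subsection{The bundle of directions}

Let $v_0$ be a direction at a point of $S=\partial B_+(1)$ on the $z$-axis; we use it as the base point. The contact plane there is horizontal, so the loop $R_{2\pi t}(v_0)$, $t\in[0,1]$, goes once around the fibre. Call its class $h$.

The bundle of directions is trivial over a Darboux ball, so $\pi_1\Dir(S)=\langle h\rangle\cong\mathbb{Z}$. By van Kampen's theorem, filling in the ball gives an isomorphism
\[G_\pm:=\pi_1\Dir(\overline{W}_\pm)\cong\pi_1\Dir(Y_\pm).\]
Since $\pi_2Y_\pm=0$, the element $h$ has infinite order in $G_\pm$. A second application of van Kampen's theorem gives
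\[\pi_1\Dir(Y)=G_-*_{\langle h\rangle}G_+ .\]
In particular, $G_-$ and $G_+$ inject into $\pi_1\Dir(Y)$, and they meet exactly in the infinite cyclic group $\langle h\rangle$.

\subsection{Proof of Theorem \ref{main}(A)}

Let $f_t$ be a contact isotopy from $\id$ to $\tau^k$. We show that $k=0$. Choose $v_\pm$ as in Corollary \ref{close}, and paths $\delta_\pm$ in $\Dir(\overline{W}_\pm)$ from $v_0$ to $v_\pm$. As $\tau$ fixes $v_0$ and $v_\pm$, we have classes
\[\theta_0=[f_t(v_0)],\qquad \theta_\pm=[\delta_\pm\cdot f_t(v_\pm)\cdot\delta_\pm^{-1}]\qquad\text{in }\pi_1\Dir(Y).\]
The squares $f_t(\delta_\pm(s))$ show that $\theta_\pm=\theta_0\,[\tau^k(\delta_\pm)\cdot\delta_\pm^{-1}]$. On the negative side, $\tau^k(\delta_-)=\delta_-$. On the positive side, the rectangle $\rho_t(\delta_+(s))$, $0\leq t\leq k$, lies in $\Dir(\overline{W}_+)$. It keeps $v_+$ fixed and takes $v_0$ around the fibre $k$ times, so $[\tau^k(\delta_+)\cdot\delta_+^{-1}]=h^{-k}$. Therefore
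\begin{equation}\label{difference}
\theta_-=\theta_+h^k .
\end{equation}

By Corollary \ref{close}, the class $\theta_\pm$ belongs to $G_\pm$, where it is represented by the trace of a loop $g^\pm_t$ of contactomorphisms of $Y_\pm$. By \eqref{difference}, both $\theta_-$ and $\theta_+$ then lie in $G_-\cap G_+=\langle h\rangle$. So the trace of $g_t^\pm$ is a power of the fibre in $\pi_1\Dir(Y_\pm)$, and its orbit is null-homotopic in $Y_\pm$. Proposition \ref{rigid} now gives $\theta_-=\theta_+=1$. Thus $h^k=1$, and $k=0$. \qed

\begin{thebibliography}{KMOS}
\small
\bibitem[BK]{BK} R. Bamler and B. Kleiner, \emph{Diffeomorphism groups of prime 3-manifolds}, J. Reine Angew. Math. (2024); arXiv:2108.03302.

\bibitem[BBS]{BBS} R. Boyd, C. Bregman and J. Steinebrunner, \emph{Moduli spaces of 3-manifolds with boundary are finite}, arXiv:2404.12748.

\bibitem[Co]{Co} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I 324 (1997).

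\bibitem[El]{El} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, \emph{The space of tight contact structures on $\mathbb{R}^3$ is contractible}, arXiv:2108.09452.

\bibitem[FMP]{FMP} E. Fern\'andez, J. Mart\'inez-Aguinaga and F. Presas, \emph{Spaces of tight contact structures in dimension 3}, arXiv:2012.14948.

\bibitem[FM]{FM} E. Fern\'andez and J. Mu\~noz-Ech\'aniz, \emph{Exotic Dehn twists on sums of two contact 3-manifolds}, arXiv:2211.16664.

\bibitem[Ga]{Ga} D. Gabai, \emph{The Smale conjecture for hyperbolic 3-manifolds}, J. Differential Geom. 58 (2001).

\bibitem[Ge]{Ge} H. Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Gi91]{Gi91} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991).

\bibitem[Gi01]{Gi01} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001).

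\bibitem[Ha76]{Ha76} A. Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible 3-manifolds}, Topology 15 (1976).

\bibitem[Ha81]{Ha81} A. Hatcher, \emph{On the diffeomorphism group of $S^1\times S^2$}, Proc. Amer. Math. Soc. 83 (1981).

\bibitem[Ha83]{Ha83} A. Hatcher, \emph{A proof of the Smale conjecture}, Ann. of Math. 117 (1983).

\bibitem[Ha95]{Ha95} A. Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. 70 (1995).

\bibitem[Iv]{Iv} N. Ivanov, \emph{Diffeomorphism groups of Waldhausen manifolds}, J. Soviet Math. 12 (1979).

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[KMOS]{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007).

\bibitem[MS]{MS} D. McCullough and T. Soma, \emph{The Smale conjecture for Seifert fibered spaces with hyperbolic base orbifold}, J. Differential Geom. 93 (2013).

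\bibitem[MR]{MR} T. Mrowka and Y. Rollin, \emph{Legendrian knots and monopoles}, Algebr. Geom. Topol. 6 (2006).

\bibitem[ME]{ME} J. Mu\~noz-Ech\'aniz, \emph{A monopole invariant for families of contact structures}, Adv. Math. (2024); numbering as in arXiv:2104.14638.

\bibitem[Na]{Na} S. Nariman, \emph{On the finiteness of the classifying space of diffeomorphisms of reducible three manifolds}, arXiv:2104.12338.

\bibitem[Se]{Se} P. Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000).
\end{thebibliography}

\end{document}
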